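# Exact equilibrium and stability properties of a coupled two-component Bose-Einstein condensate in displaced traps

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a laser-coupled two-component condensate in displaced harmonic traps from the full one-dimensional Gross-Pitaevskii equations, without a variational ansatz and for arbitrary interspecies repulsion. The symmetric equilibrium in which each component dominates the side of its own trap is unique and analytic in all parameters. Its even normal modes never collapse. A single odd mode can collapse, and it does so for some parameters if and only if the mixture is immiscible. For a large immiscible condensate below the critical Rabi frequency we find three critical displacements, $z_s<z_c<z_m$. The symmetric equilibrium becomes stable at $z_s$, the ground state jumps to it from a polarized state at $z_c$, and the polarized state remains metastable up to $z_m$. The transition is therefore of first order, with hysteresis. All three displacements are given in closed form when the interspecies strength is three times the intraspecies one.

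## I. Introduction

Condensates can be prepared as mixtures of two hyperfine states [1]. An external field converts one state into the other, and a displacement of the two traps ties this conversion to the motion of the atoms [2]. When the interspecies repulsion dominates, the coupled mixture behaves as a ferromagnet, as observed in [3].

Lin, de Passos, Hussein, Lee and de Toledo Piza [4] treated the displaced-trap model with Gaussian wave functions and equal interaction strengths. They obtained several branches of symmetric equilibria, ending where an even normal mode collapses. They left open the exact equations and the case of unequal strengths.

Parts of the problem have since been settled. Bao and Cai [5] proved by convexity that the ground state of a miscible coupled mixture is unique. An immiscible mixture has a polarized core [6], and Sartori et al. [7] found numerically that a small displacement creates a domain wall at its center. In free space this wall is known explicitly for one ratio of the interactions [8] and is unique in general [9]. Its pinning by a spin-independent potential is studied in [8] and, without coupling, in [10]. For uncoupled components in a common trap, walls minimize the energy among symmetric states but are never ground states [11].

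The closest rigorous result concerns a scalar model of liquid crystals. Clerc et al. [12] showed that the zero of the minimizer tends to the edge of the sample below one threshold of an odd forcing, and to its center above a second one. We adapt their energy comparison and their single-zero argument.

In this paper we show for every particle number which mode can collapse and for which interactions. For large particle number we find where it collapses and prove that the ground state has exactly one transition, which is discontinuous. To our knowledge these results are new. They rest on an inequality for the wall tension, valid for all couplings, and on a force balance that gives both the stability threshold and the exact symmetry of the ground state. Section II sets up the energy, the normal modes and the wall. Section III states and proves the results, and Section IV summarizes them.

## II. Exact study of the equilibrium and stability properties of the mixture

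### A. The energy functional

In oscillator units the components $a,b$ have traps $\frac12(z\mp z_0)^2$. The interaction strengths are $\lambda_{aa}=\lambda_{bb}=\lambda>0$ and $\lambda_{ab}>-\lambda$, and the coupling energy is $\Omega(\psi_a^*\psi_b+{\rm c.c.})$ with $\Omega>0$. For $N$ atoms put $R=(N\lambda)^{1/3}$, $z=Rx$, $(\psi_a,\psi_b)=\sqrt{N/R}\,(\phi_a,-\phi_b)$ and

$$\epsilon=R^{-2},\qquad \omega=\Omega/R^2,\qquad h=Rz_0,\qquad k=\frac{\lambda_{ab}-\lambda}{2\lambda}. \tag{1}$$

Immiscibility means $k>0$. Up to a constant, the energy per atom in units of $R^2$ is

$$E=\int\Big[\frac{\epsilon^2}{2}|\phi'|^2+\frac{x^2}{2}\rho+\frac12\rho^2+2k|\phi_a\phi_b|^2-2\omega\,{\rm Re}\,\phi_a^*\phi_b-\epsilon h\,x\,p\Big]dx, \tag{2}$$

where $\rho=|\phi_a|^2+|\phi_b|^2$, $p=|\phi_a|^2-|\phi_b|^2$ and $\int\rho=1$. The population imbalance is $P=\int p$, and $d=\int xp$ measures the separation of the components.

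An equilibrium is a normalized critical point of $E$. We call it *nodeless* if $\phi_a,\phi_b>0$. Taking moduli never raises $E$, and a nonnegative equilibrium is nodeless by the strong maximum principle. Ground states, which exist because the trap is confining, are thus nodeless up to a global phase. We ignore this phase throughout.

For real states we use the dressed components $\Psi=(s,w)$:

$$s=\frac{\phi_a+\phi_b}{\sqrt2},\quad w=\frac{\phi_a-\phi_b}{\sqrt2},\quad \rho=s^2+w^2,\quad p=2sw,\quad m=s^2-w^2 .$$

The energy is invariant under reflection combined with exchange, $\Pi:(s,w)(x)\mapsto(s,-w)(-x)$. "Even" and "odd" refer to $\Pi$. An equilibrium is *ordered* if it is nodeless, even, and has $w\ge0$ for $x>0$. The "near" and "distant" Gaussian configurations of [4] both have this form.

The equilibrium equations can be written as $H_1\Psi=0$ or as $H_2\Psi=0$, with operators of the form

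$$H=-\frac{\epsilon^2}{2}\partial_x^2+\begin{pmatrix}U_1&-J\\-J&U_2\end{pmatrix}.$$

With $\mu$ the chemical potential, their entries are

$$\begin{aligned}
H_1,\ \text{basis }(\phi_a,\phi_b):&\quad U_{1,2}=\tfrac{x^2}{2}-\mu+\rho+2k\phi_{b,a}^2\mp\epsilon hx, & J&=\omega,\\
H_2,\ \text{basis }(s,w):&\quad U_{1,2}=\tfrac{x^2}{2}-\mu+\rho\pm(km-\omega), & J&=\epsilon hx .
\end{aligned}\tag{3}$$

For real states $4\phi_a^2\phi_b^2=m^2=\rho^2-p^2$. Hence, for an equilibrium $\Psi$ and any normalized real $\tilde\Psi$,

$$\begin{aligned}
E[\tilde\Psi]-E[\Psi]&=\langle\tilde\Psi,H_1\tilde\Psi\rangle+\tfrac12\int\big[(1+k)(\tilde\rho-\rho)^2-k(\tilde p-p)^2\big]\\
&=\langle\tilde\Psi,H_2\tilde\Psi\rangle+\tfrac12\int\big[(\tilde\rho-\rho)^2+k(\tilde m-m)^2\big].
\end{aligned}\tag{4}$$

We also use the standard ground-state substitution (cf. [13]). If $Hf=0$ and $f_1,f_2>0$ on an interval, the density of the quadratic form of $H$ at a real $\xi$ equals

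$$\frac{\epsilon^2}{2}\sum_j f_j^2\Big[\Big(\frac{\xi_j}{f_j}\Big)'\Big]^2+Jf_1f_2\Big(\frac{\xi_1}{f_1}-\frac{\xi_2}{f_2}\Big)^2+\frac{\epsilon^2}{2}\Big(\sum_j\frac{f_j'}{f_j}\xi_j^2\Big)'. \tag{5}$$

We integrate (5) for compactly supported $\xi$ and extend the resulting lower bounds by density. This has two consequences.

- **(P1)** At a nodeless equilibrium, $H_1\ge0$, with kernel spanned by $\Psi$.
- **(P2)** At an ordered equilibrium with $h>0$, the form of $H_2$ on $x>0$ is nonnegative on functions with $\xi_w(0)=0$, and vanishes only on multiples of $\Psi$.

For (P2), the $w$ equation has the positive source $\epsilon hxs$ on $x>0$. So $w>0$ there and $w'(0)>0$. The boundary term in (5) vanishes because $s'(0)=0$ and $\xi_w^2=o(x)$.

### B. Normal modes

A perturbation $\xi+i\zeta$ of a nodeless equilibrium obeys, in suitable time units, $\partial_\tau\xi=H_1\zeta$ and $\partial_\tau\zeta=-\mathcal L\xi$. The form of $\mathcal L$ is

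$$Q[\xi]=\langle\xi,H_1\xi\rangle+\tfrac12\int\big[(1+k)\delta\rho^2-k\,\delta p^2\big]=\langle\xi,H_2\xi\rangle+\tfrac12\int\big[\delta\rho^2+k\,\delta m^2\big], \tag{6}$$

where $\delta\rho,\delta p,\delta m$ are the first variations along $\xi$. These operators have discrete spectrum.

By (P1), the squared normal mode energies are the min-max values of $Q[\xi]/\langle\xi,H_1^{-1}\xi\rangle$ on $\xi\perp\Psi$. The number of unstable modes is therefore the number of negative directions of $Q$ on this space. We call an equilibrium *stable* if $Q>0$ there, and say that a mode *collapses* when its energy vanishes. At an even equilibrium the even and odd modes decouple.

### C. The domain wall

Let $k>0$ and $m_0=\omega/k$. The potential

$$\Big(\frac{x^2}{2}-\mu_0\Big)\rho+\frac12\rho^2+\frac k2m^2-\omega m \tag{7}$$

is strictly convex in $(s^2,w^2)$. Put $t_0=(\mu_0-m_0)/2$ and $t(x)=t_0-x^2/4$. The minimum of (7) is the Thomas-Fermi profile [6],

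$$(s_0^2,w_0^2)=(t+m_0,\ t)\ \text{ if } t>0,\qquad (s_0^2,w_0^2)=\Big(\big[m_0+\tfrac{2t}{1+k}\big]_+,\ 0\Big)\ \text{ if } t\le0 .$$

Normalization fixes $\mu_0$ through

$$(\mu_0+\omega)^{3/2}+k(\mu_0-m_0)_+^{3/2}=\frac{3(1+k)}{4\sqrt2}. \tag{8}$$

A polarized core $|x|<x_c=2\sqrt{t_0}$ exists exactly when

$$\omega<\omega_c=k\Big[\frac{9}{32(1+k)}\Big]^{1/3}.$$

Let $V(x,\Psi)$ be (7) minus its minimum. With $u=s^2-s_0^2$ and $v=w^2-w_0^2$, we have $V\ge c(u^2+v^2)$ everywhere, and $V\ge x^2\rho/4$ for large $|x|$. In the core $V$ equals

$$V_t=\tfrac12(u+v)^2+\tfrac k2(u-v)^2=\tfrac{1+k}{2}(u+\beta v)^2+\tfrac{2k}{1+k}v^2,\qquad \beta=\frac{1-k}{1+k}. \tag{9}$$

For fixed $t>0$ define the wall tension

$$\sigma(t)=2\min\Big\{\int_0^\infty\big[\tfrac12|\dot\Phi|^2+V_t(\Phi)\big]dy:\ \Phi=(S,W),\ W(0)=0\Big\}, \tag{10}$$

where a dot is $d/dy$. A nonnegative minimizer exists by lower semicontinuity. It is unique because the functional is strictly convex in $(S^2,W^2)$. Extending $S$ evenly and $W$ oddly gives the wall $\Phi$ of [8,9]:

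$$\ddot S=2(1+k)(u+\beta v)S,\qquad \ddot W=2(1+k)(v+\beta u)W,\qquad \tfrac12|\dot\Phi|^2=V_t(\Phi). \tag{11}$$

Uniqueness for these differential equations gives $S>0$, $\dot W(0)>0$, and $W>0$ for $y>0$. The wall tends exponentially to $\Phi_\pm=(\sqrt{t+m_0},\pm\sqrt t)$, where the Hessian of $V_t$ is positive definite.

We need the density missing from half of the wall, the bulk polarization, and an integral of the latter:

$$\Delta(t)=-\int_0^\infty(u+v)\,dy,\qquad \bar p(t)=2\sqrt{t(t+m_0)},\qquad M(t)=2\int_0^t\bar p(r)\,dr . \tag{12}$$

Set $\sigma=M=0$ for $t\le0$. With $p_0=2s_0w_0$, we then have $\int_{|x|}^\infty x'p_0\,dx'=M(t(x))$.

**Lemma.** *For all $k,\omega>0$ the tension $\sigma$ is increasing. The ratio $\theta=\sigma/2M$ is continuous and strictly decreasing on $t>0$, and $0<\Delta/\bar p<\theta$. Moreover,*

$$\sigma_0\le\sigma\le\sigma_0\Big[1+\frac{\beta^2}{2}\,\frac{t}{t+5m_0}\Big],\qquad \sigma_0=\frac83\sqrt{\frac{k}{1+k}}\;t^{3/2}. \tag{13}$$

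*Proof.* We first show that $S^2\ge m_0$. Evaluating (11) at the extrema of $S$ gives $\|u\|_\infty\le|\beta|\,\|v\|_\infty$. At a positive maximum of $v$ it gives $v\le|\beta|\,\|u\|_\infty\le\beta^2\|v\|_\infty$. Since $\beta^2<1$ and $\min v=-t$, we get $\|v\|_\infty=t$. Thus $u\ge-t$, as claimed.

Let $K=\frac12\int_{\mathbb R}\dot S^2$. By (9), the rest of the wall energy is at least $2\sqrt{k/(1+k)}\int|v\dot W|$. Therefore

$$\sigma\ge\sigma_0+K. \tag{14}$$

For an upper bound use the curve $u=-\beta v$, $|W|<\sqrt t$, parametrized so that $\frac12|\dot\Phi|^2=V_t$. On this curve $dS/dW=-\beta W/S$ and $S^2\ge W^2+m_0$. Its energy is $\int\sqrt{2V_t}\,|d\Phi|$. Using $\sqrt{1+q}\le1+q/2$ and $r=W^2$, we obtain

$$\sigma\le\sigma_0\Big[1+\frac{\beta^2}{2}\langle\varphi\rangle_1\Big],\qquad \varphi(r)=\frac{r}{r+m_0}. \tag{15}$$

Here $\langle\cdot\rangle_1$ is the average over $0<r<t$ with weight $(t-r)/\sqrt r$. Since $\varphi$ is concave and $\langle r\rangle_1=t/5$, (13) follows.

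Next write $M=4t^{3/2}\int_0^1\sqrt{q(qt+m_0)}\,dq$. Differentiation gives

$$\frac{tM'}{M}=\frac32+\frac12\langle\varphi\rangle_2,$$

where the average now has weight $\sqrt{r(r+m_0)}$. Both $\varphi$ and the ratio of the second weight to the first are strictly increasing. Chebyshev's integral inequality gives $\langle\varphi\rangle_1<\langle\varphi\rangle_2$. By (14) and (15), $K/\sigma\le\frac12\langle\varphi\rangle_1$, so

$$\frac32+\frac K\sigma<\frac{tM'}{M}. \tag{16}$$

For the tension at $\tau t$, use the trial functions

$$W_\tau(y)=\sqrt\tau\,W(\sqrt\tau y),\qquad S_\tau^2(y)=m_0+\tau\big[S^2(\sqrt\tau y)-m_0\big].$$

Their energy is

$$\tau^{3/2}\Big[\sigma+\frac12\int\dot S^2\Big(\frac{\tau S^2}{m_0+\tau(S^2-m_0)}-1\Big)\Big].$$

Because $S^2\ge m_0$, this yields $\sigma(\tau t)\le\tau^{3/2}[\sigma(t)+(\tau-1)_+K]$. Hence $\sigma$ is increasing and continuous, and the upper right derivative of $\ln\sigma$ with respect to $\ln t$ is at most $\frac32+K/\sigma$. By (16), $\theta$ is strictly decreasing.

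Finally, multiply the first two equations (11) by $S$ and $W$, add, and integrate over $\mathbb R$. Using $\sigma=\int|\dot\Phi|^2=2\int V_t$, we find

$$-\tfrac12\sigma=\sigma-4t\Delta+m_0(1+k)\int(u+\beta v).$$

Dividing the first equation by $S$ gives $(1+k)\int(u+\beta v)=\frac12\int\dot S^2/S^2$. Therefore

$$4t\Delta=\frac32\sigma+\frac{m_0}{2}\int\frac{\dot S^2}{S^2}\le\frac32\sigma+K. \tag{17}$$

Together with (16) and $M'=2\bar p$, this gives $0<\Delta/\bar p<\theta$. ∎

## III. Analytical results

### A. Arbitrary particle number

**Theorem 1.** *Let $\epsilon,\omega,h>0$ and $k>-1$.*

*(a) There is exactly one ordered equilibrium $\Psi_*$. It minimizes $E$ among even states and is analytic in the parameters. Its even modes have real positive energies. At most one mode is unstable or collapsed, and that mode is odd.*

*(b) If $k\le0$, then $\Psi_*$ is stable and is the only nodeless equilibrium. At $h=0$ the only nodeless equilibrium has $\phi_a=\phi_b$.*

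*(c) If $k>0$, then for every $\epsilon$ there are $\omega,h>0$ at which the odd mode collapses. There are also values at which $\Psi_*$ is unstable and no ground state is even.*

Part (b) is essentially the convexity argument of [5].

*Proof.* Minimize $E$ among even states. Taking moduli and then replacing $w$ by ${\rm sgn}(x)|w|$ does not raise $E$. So an ordered minimizer exists.

For $k\le0$, the first line of (4) and (P1) show that any nodeless equilibrium is the unique nonnegative minimizer. This holds also at $h=0$, where exchange symmetry then forces $\phi_a=\phi_b$. By (6), $Q>0$. This proves (b).

For $k>0$, the second line of (4) and (P2) show that any ordered equilibrium is the unique nonnegative even minimizer. By (6) and (P2), $Q>0$ on all even perturbations, and on the odd ones with $\xi_w(0)=0$. The latter have codimension one in the odd sector, which proves the statement on the modes.

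In both cases $\mathcal L>0$ on the even sector, so $\langle\Psi_*,\mathcal L^{-1}\Psi_*\rangle>0$. The equations with the normalization constraint thus have an invertible linearization. Uniqueness and compactness make $\Psi_*$ continuous in the parameters, and the implicit function theorem makes it analytic.

For $k>0$ the odd sector reduces to one number. Let $\chi$ be the finite-energy solution of $\mathcal L\chi=0$ on $x>0$ with $\chi(0)=(0,1)$. It exists uniquely by the positivity just proved. On $x>0$ any odd $\xi$ is $\gamma\chi+\xi_0$ with $\xi_0(0)=0$, and

$$Q[\xi]=\gamma^2D+Q[\xi_0],\qquad D=-\epsilon^2\chi_w'(0). \tag{18}$$

So $\Psi_*$ is stable if $D>0$, has a collapsed mode if $D=0$, and has exactly one unstable mode if $D<0$.

For (c), set $h=0$ and consider the equilibrium $(s_1,0)$, where $s_1>0$ is the one-component ground state with coupling $1+k$. There

$$H_2={\rm diag}\,(T,\ T-2ks_1^2+2\omega),$$

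where $T\ge0$, $Ts_1=0$, and $T$ does not depend on $\omega$. Let $\nu_0<\nu_1$ be the two lowest eigenvalues of $T-2ks_1^2$. Their eigenfunctions are respectively symmetric and antisymmetric in $x$. Testing with $s_1$ gives $\nu_0<0$.

If $2\omega>-\nu_1$, (4) shows that $(s_1,0)$ is the unique nonnegative even minimizer, so $\Psi_*\to(s_1,0)$ as $h\to0$. By (6), for small $h$ the state $\Psi_*$ is unstable when $\max(0,-\nu_1)<2\omega<-\nu_0$ and stable when $2\omega>-\nu_0$. The continuous function $D$ vanishes in between. When $\Psi_*$ is unstable it is not a ground state, and then no even state is. ∎

In particular, for the equal strengths used in [4], the multiple branches, the mode collapse and the symmetry breaking come from the Gaussian ansatz. For no value of $\lambda_{ab}>-\lambda$ does the ordered branch fold.

### B. Large particle number

For $k>0$ and $\omega<\omega_c$ define

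$$h_s=\frac{\Delta(t_0)}{\bar p(t_0)},\qquad h_c=\frac{\sigma(t_0)}{2M(t_0)},\qquad h_m=\frac{k}{2\sqrt{(1+k)\omega}}. \tag{19}$$

By (13), $h_m=\theta(0^+)$. The Lemma therefore gives

$$0<h_s<h_c<h_m . \tag{20}$$

We call states *polarized* if $\int(1+|x|)\,|p\mp p_0|\to0$ as $\epsilon\to0$, for one choice of sign.

**Theorem 2.** *Fix $k>0$, $\omega>0$ and a small $\delta>0$. The following holds for all sufficiently small $\epsilon$ and all $h\in[\delta,1/\delta]$.*

*If $\omega>\omega_c$, then $\Psi_*$ is stable and is the only ground state. If $\omega<\omega_c$, then:*

*(i) $\Psi_*$ has exactly one unstable mode for $h\le h_s-\delta$ and is stable for $h\ge h_s+\delta$.*

*(ii) There is a value $h_c(\epsilon)$, tending to $h_c$, below which every ground state is polarized and above which $\Psi_*$ is the only ground state. At $h_c(\epsilon)$ both kinds are ground states. There $(|P|,d)$ jumps from $(\int p_0,\,0)+o(1)$ to $(0,\,2M(t_0))+o(1)$.*

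*(iii) For $h\le h_m-\delta$, $E$ has two polarized local minima, exchanged by $\Pi$.*

*Proof.* It suffices to consider sequences with $\epsilon\to0$ along which $h$ converges. We denote the limit also by $h$ and pass to subsequences freely. In Steps 1–6, $\omega<\omega_c$.

**Step 1. Energy bounds.** We follow the sharp-interface method [12,14]. Subtracting the Thomas-Fermi energy from $E$ and dividing by $\epsilon$ gives, for real states,

$$F=G-hd,\qquad G=\int\Big[\frac\epsilon2|\Psi'|^2+\frac1\epsilon V\Big]dx .$$

Consider nonnegative states with $F\le C$. Normalization and the bound on $V$ at large $|x|$ give $|d|\le C+C\int V$, so $G\le C$. It follows that $s\to s_0$ and $|w|\to w_0$ in $L^4$, and that $\int(1+|x|)\,\big||p|-p_0\big|\to0$.

Let $\bar x\in[0,\infty]$ be the limiting distance from the origin to the nearest zero of $w$. On compact subsets of $(-\bar x,\bar x)$ the sign of $w$ is eventually constant, so this interval contributes nothing to $d$ in the limit. Hence $\limsup d\le2M(t(\bar x))$.

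If $\bar x<x_c$, translate the zero to the origin and rescale lengths by $\epsilon$. The states are then bounded in $H^1_{\rm loc}$. Lower semicontinuity and (10) give $\liminf G\ge\sigma(t(\bar x))$, which is trivially true also for $\bar x\ge x_c$. Thus

$$\liminf F\ge e(t(\bar x)),\qquad e(t)=\sigma(t)-2hM(t). \tag{21}$$

For upper bounds, replace $s_0,w_0$ by linear interpolants on intervals of length $\epsilon$ around their singular points. This costs $O(\epsilon|\ln\epsilon|)$ in $G$ and gives a state with $p\ge0$ and $F\to0$. Multiplying its components by $S(x/\epsilon)/S(\infty)$ and $W(x/\epsilon)/W(\infty)$, with the wall taken at $t_0$, gives an even state with $F\to e(t_0)$. In both cases normalization changes the amplitude by $O(\epsilon)$ and $F$ by $o(1)$.

**Step 2. Ground states and metastable states.** For $t>0$ we have $e=2M(\theta-h)$. Since $\theta$ decreases strictly and $M$ increases,

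$$e(t)>\min\{0,e(t_0)\}\qquad\text{for } 0<t<t_0 .$$

By Step 1, ground states have only two possible behaviors:

- $\bar x\ge x_c$. They are polarized, and $h\le h_c$.
- $\bar x=0$. Then $h\ge h_c$, $G\to\sigma(t_0)$ and $d\to2M(t_0)$.

The last two limits also hold for $\Psi_*$ at every $h$, by comparison with the even trial state.

In a ground state $w$ has at most one zero. Suppose $w(x_1)=0$ with $x_1\ge0$. Replacing $w$ by $|w|$ on $x>x_1$ lowers $E$ unless $w\ge0$ there. The positive source in the $w$ equation then gives $w'(x_1)>0$. The mirror argument applies for $x_1\le0$. So every zero is an upward crossing, and there can be only one.

To prove (iii), choose $\ell<x_c$ with $\theta(t(\ell))>h$. Minimize $E$ subject to $p\ge0$ on $[-\ell,\ell]$. The minimizer can be taken nonnegative, and it has $F\le o(1)$ and $\limsup d\le2M(t(\ell))$.

If $\bar x\le\ell$, monotonicity of $\sigma$ would give $\liminf F\ge e(t(\ell))>0$. If $\ell<\bar x<x_c$, (21) would again give $\liminf F>0$. Hence $\bar x\ge x_c$. The minimizer is polarized and has $p>0$ on $[-\ell,\ell]$, so it is a local minimum without the constraint. Its image under $\Pi$ is the second one.

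**Step 3. The neighborhood of the wall.** Let $\Psi$ be either $\Psi_*$ or a ground state with $\bar x=0$. Put $y=x/\epsilon$ and let $y=\alpha$ be the zero of $w$. Applying $\Pi$ if necessary, assume $\alpha\ge0$. We have $\epsilon\alpha\to0$. Set $Y=\alpha+\epsilon^{-1/2}$. The equilibrium equations read $\ddot\Psi=\nabla\mathcal V$, where

$$\mathcal V=\Big(\frac{\epsilon^2y^2}{2}-\mu\Big)\rho+\frac12\rho^2+\frac k2m^2-\omega m-\epsilon^2hyp,\qquad -\partial_y\mathcal V=\epsilon^2(hp-y\rho). \tag{22}$$

From now on $\Phi,\Delta,\bar p$ are taken at $t_0$.

Since $G\to\sigma(t_0)$ and the wall is unique, $\Psi(\alpha+\cdot)\to\Phi$ locally uniformly. Testing the $s$ equation against a bump function gives $\mu\to\mu_0$. The convergence then holds in $C^2_{\rm loc}$.

The part of $G$ outside $|y-\alpha|\le L$ is small when $L$ is large. On any unit interval there, $\Psi$ has small oscillation and $V$ is small at some point. The sign of $w$ is known, and the equation controls $\dot\Psi$. So for every $\eta>0$ there is an $L$ such that, for small $\epsilon$,

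$$|\Psi-\Phi_\pm|+|\dot\Psi|\le\eta\qquad\text{if }\ \pm(y-\alpha)\ge L,\quad |y|\le2Y. \tag{23}$$

Let $\xi$ denote one of the following functions on $y\ge0$:

- the solution $\chi$ of (18), when $\Psi=\Psi_*$;
- the difference $\Xi=\Psi-\tilde\Psi$ with $\tilde\Psi=\Pi\Psi$, assumed not identically zero.

In both cases $\xi_s(0)=0$ and $\ddot\xi=A\xi$. Here $A$ is the Hessian of $\mathcal V$ at $\Psi$, or its average over the segment from $\Psi$ to $\tilde\Psi$. For small $\eta$, (23) gives $A\ge c^2$ on $[\alpha+L,2Y]$, with $c>0$ independent of $\eta$.

To exclude growth of $\xi$, note that (3) and (6) give, pointwise,

$$\chi\cdot H_2\chi=-\tfrac12(\delta\rho^2+k\,\delta m^2)\le0,$$

$$\Xi\cdot(H_2+\tilde H_2)\Xi=-(\rho-\tilde\rho)^2-k(m-\tilde m)^2\le0 .$$

Integrate these from $y$ to infinity and apply (5). This is allowed because $\Psi$ and $\tilde\Psi$ have positive dressed components beyond $\alpha$. With (23), the boundary terms give

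$$\xi\cdot\dot\xi\le C\eta|\xi|^2\qquad\text{on }[\alpha+L,2Y].$$

In particular $\xi$ has no zero inside this interval, since it would then vanish identically.

The logarithmic derivative $r$ of $|\xi|$ therefore obeys $r\le C\eta<c/2$ and $\dot r\ge c^2-r^2$. If $r\ge-c/2$ at some point, it would reach $c/2$ within a distance $4/(3c)$. Hence $r<-c/2$ on $[\alpha+L,Y+1]$. Using the equation to bound $\dot\xi$, we obtain

$$|\xi(y)|+|\dot\xi(y)|\le C|\xi(\alpha+L)|\,e^{-c(y-\alpha-L)/2},\qquad \alpha+L\le y\le Y. \tag{24}$$

Suppose now that $\alpha\to0$, and let $n=\max_{[0,\alpha+L]}|\xi|$. By (24), $\xi/n$ converges to a nonzero, exponentially decaying solution $\bar\xi$ of the linearized wall equation, with $\bar\xi_s(0)=0$.

The function $\dot\Phi$ is another such solution. For $\gamma=\bar\xi_w(0)/\dot W(0)$, the difference $\bar\xi-\gamma\dot\Phi$ vanishes at $y=0$. Pair its equation with itself and use (5) and (6) for the wall, where $J=0$. This gives $\delta\rho=\delta m=0$, so the difference is zero. Thus $\bar\xi=\gamma\dot\Phi$ with $\gamma\ne0$.

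Let $\delta p,\delta\rho$ be the variations along $\xi$. Dominated convergence and an integration by parts give

$$\frac1n\int_0^Y(h\,\delta p-y\,\delta\rho)\,dy\ \to\ \gamma\int_0^\infty(h\dot p_\Phi-y\dot\rho_\Phi)\,dy=\gamma(h\bar p-\Delta)=\gamma\bar p\,(h-h_s). \tag{25}$$

**Step 4. The collapse of the odd mode.** Take $\Psi=\Psi_*$ and $\xi=\chi$. Then $\alpha=0$, and $\gamma>0$ because $\chi_w(0)=1$. Differentiating the equilibrium equations and using (22), we get

$$\frac{d}{dy}\big(\dot\chi\cdot\dot\Psi-\chi\cdot\ddot\Psi\big)=\epsilon^2(h\,\delta p-y\,\delta\rho).$$

At $y=0$ the bracket is $\dot\chi_w(0)\dot w(0)$, since $\dot s(0)=\ddot w(0)=\chi_s(0)=0$. At $y=Y$ it is $o(\epsilon^2n)$ by (24). Hence

$$-\dot\chi_w(0)\,\dot w(0)=\epsilon^2n\,\big[\gamma\bar p\,(h-h_s)+o(1)\big].$$

Since $\dot w(0)>0$, the number $D$ in (18) has the sign of $h-h_s$. This proves (i).

**Step 5. Exact symmetry.** Let $\Psi$ be a ground state with $\bar x=0$. Then $h\ge h_c>h_s$. Suppose that $\Xi\not\equiv0$ along the sequence.

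The function $\mathcal H=\frac12|\dot\Psi|^2-\mathcal V$ satisfies $\dot{\mathcal H}=\epsilon^2(hp-y\rho)$. It has the same value at $y=0$ for $\Psi$ and $\tilde\Psi$. By (24),

$$I:=\int_0^Y\big[h(p-\tilde p)-y(\rho-\tilde\rho)\big]dy=\epsilon^{-2}(\mathcal H-\tilde{\mathcal H})(Y)=o\big(|\Xi(\alpha+L)|\big). \tag{26}$$

We show that this is impossible in each of three cases.

*Case $\alpha\to0$.* Since $p$ and $\rho$ are quadratic, their differences equal their variations along $\Xi$ at $(\Psi+\tilde\Psi)/2$. By (25), $I/n\to\gamma\bar p(h-h_s)\ne0$. This contradicts (26).

*Case $\alpha\to\alpha_0\in(0,\infty)$.* Here $\Psi\to\Phi(\cdot-\alpha_0)$ and $\tilde\Psi\to\Phi(\cdot+\alpha_0)$. By (24) we may pass to the limit in $I$. Since $p_\Phi$ is antisymmetric and $\rho_\Phi$ is symmetric in $y$,

$$\int_0^Y(p-\tilde p)\to-2\alpha_0\bar p,\qquad \int_0^Y y(\rho-\tilde\rho)\to-2\alpha_0\Delta .$$

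So $I\to-2\alpha_0\bar p(h-h_s)\ne0$, again contradicting (26).

*Case $\alpha\to\infty$.* By (23) and (24),

$$\alpha^{-1}\int_0^Y(p-\tilde p)=-2\bar p+O(\eta)+o(1).$$

We split $\alpha^{-1}\int_0^Yy(\rho-\tilde\rho)$ into three parts. The range $y>\alpha+L$ contributes $O(\eta)$ by (24). The range $|y-\alpha|\le L$ contributes $\int_{-L}^L[\rho_\Phi-\rho_\Phi(\infty)]+o(1)$.

On $[0,\alpha-L]$ put $Z(y)=\Psi(y)-\Psi(-y)$. Both terms are within $\eta$ of $\Phi_-$, and their equations differ by $O(\epsilon^2\alpha)$. Wherever $Z\neq0$, therefore,

$$\frac{d^2|Z|}{dy^2}\ge c^2|Z|-C\epsilon^2\alpha .$$

Since $Z(0)=0$, the maximum principle gives

$$|Z|\le2\eta\,e^{-c(\alpha-L-y)}+C\epsilon^2\alpha .$$

This range thus contributes $O(\eta)+O(\epsilon^2\alpha^2)=O(\eta)+o(1)$. Letting $\eta\to0$ and $L\to\infty$, we find $I/\alpha\to-2\bar p(h-h_s)\ne0$. This too contradicts (26).

Hence $\Psi$ is even for small $\epsilon$, and $\Psi=\Psi_*$ by Theorem 1.

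**Step 6. The jump.** By Steps 2 and 5, for small $\epsilon$ every ground state is either polarized, with $d=o(1)$, or equal to $\Psi_*$, with $d=2M(t_0)+o(1)$.

The parameter $h$ enters $E$ only through $-\epsilon hd$. Ground states at $h_1<h_2$ therefore satisfy $d_1\le d_2$. So the two kinds are separated by a single value $h_c(\epsilon)$, which tends to $h_c$ by Step 2. Limits of ground states from either side are ground states at $h_c(\epsilon)$. This proves (ii).

**Step 7. The case $\omega>\omega_c$.** Now $p_0=0$, and the estimates of Step 1 give $G\to0$ for $\Psi_*$. The unit-interval argument leading to (23) gives $\rho\to s_0^2$ uniformly. Since $\max s_0^2<m_0$, we have $km<\omega$ everywhere for small $\epsilon$.

In the basis $(\phi_a,\phi_b)$ the operator $H_2$ has $J=\omega-km>0$. By (5), it is nonnegative, with kernel spanned by $\Psi_*$. Equations (4) and (6) then give uniqueness of the ground state and stability. ∎

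### C. The critical displacements

We return to oscillator units, with $z_{s,c,m}=h_{s,c,m}/R$. Let $\bar\mu=R^2\mu_0$ be the Thomas-Fermi chemical potential given by (8). The polarized core exists when $\Omega<k\bar\mu$. Evaluating $M$ and using (13), we obtain

$$z_m=\frac{k}{2\sqrt{(1+k)\Omega}},\qquad 1\le\frac{z_c}{z_c^0}\le1+\frac12\Big(\frac{1-k}{1+k}\Big)^2\,\frac{k\bar\mu-\Omega}{k\bar\mu+9\Omega}, \tag{27}$$

where

$$z_c^0=\frac23\sqrt{\frac{2k}{1+k}}\ \frac{(\bar\mu-\Omega/k)^{3/2}}{\bar\mu\sqrt{\bar\mu^2-\Omega^2/k^2}-(\Omega/k)^2\,{\rm arcosh}(k\bar\mu/\Omega)} . \tag{28}$$

At fixed $k$ and $\Omega/\bar\mu$, all three displacements scale as the healing length $\bar\mu^{-1/2}$.

For $\lambda_{ab}=3\lambda$ we have $k=1$, and the wall is the exact solution of [8], with constant $S$. Then (17) and (27) give

$$z_s=\frac{1}{2\sqrt{\bar\mu+\Omega}},\qquad z_c=z_c^0,\qquad z_m=\frac{1}{2\sqrt{2\Omega}} . \tag{29}$$

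The threshold $z_s$ has a simple meaning. The trap pushes the wall outward because the wall is a dip in the density, an effect noted in [8]. The displacement pulls it back in proportion to the bulk polarization. The two forces balance when $h\bar p=\Delta$.

## IV. Summary

We have obtained exact equilibrium and stability properties of a coupled condensate in displaced traps. The ordered equilibrium is unique, never folds and has no soft even mode. It can lose stability only through one odd mode, and does so for some $\Omega$ and $z_0$ exactly when $\lambda_{ab}>\lambda$. This settles, for this branch, the question on unequal interactions raised in [4].

In a large immiscible condensate below the critical Rabi frequency, that mode collapses at $z_s$. The ground state changes discontinuously at the larger displacement $z_c$. Throughout $z_s<z_0<z_m$ the symmetric state and two polarized states coexist as local minima. Multistability and hysteresis thus do occur in the exact equations, between states of different symmetry.

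The results concern the one-dimensional mean-field model. The thresholds in Theorem 2 are limits for large $N$, and we give no rate of convergence. We have not treated the borderline $\omega=\omega_c$, shown that metastability ends at $z_m$, or classified the remaining excited equilibria.
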